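# Dimension and Margin of Retrieval Embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** In embedding-based retrieval, documents and queries are unit vectors, and relevance is read from the sign of their inner product. Dimension $2k+1$ suffices to make every set of at most $k$ out of $n$ documents retrievable, but the known construction guarantees only a margin of $n^{-O(k)}$. The best possible margin, of order $k^{-1/2}$, requires dimension of order $k\log(n/k)$. Between these two dimensions the known upper and lower bounds are exponentially far apart.

We determine the trade-off up to an arbitrarily small loss in the exponent. Let $L=1+k\log(en/k)/d$. For every $\varepsilon>0$ and every dimension $d\ge C_\varepsilon k$, we construct embeddings with margin $k^{-1/2}\exp(-C_\varepsilon L\min\{k,L\}^{\varepsilon})$. The known upper bound is $O(k^{-1/2}e^{-cL})$. In particular, inverse-polynomial margin is attained in dimension $O(k\min\{k,\log n\}^{\varepsilon})$, improving on $O(k\min\{k,\log n\})$. We also show that dimension $(2+\delta)k$ already supports margin $k^{-1/2}\exp(-C_\delta\log^5(en/k))$.

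## 1. Introduction

A retrieval system that stores documents as vectors has two competing goals. The vectors should have few coordinates, so that they are cheap to store and search. They should also separate relevant from irrelevant documents by a wide margin, so that the answer survives noise and quantization.

We study this trade-off in the model of Weller et al. [16], in which every set of $k$ documents must be the answer to some query. Bangachev, Bresler, Kogan and Polyanskiy [3] posed the problem of finding the largest margin in a given dimension, and identified the dimension at which the margin saturates. We treat the dimensions below saturation.

### 1.1. Motivation

Fix the dimension $d$ and let the collection grow. Random vectors have optimal margin while $k\log(n/k)$ is small compared with $d$. Beyond that point a packing argument forces the margin to decay, but only polynomially in $n/k$.

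The known constructions behave much worse. Unless $d$ is of order $k^2$, their guarantee drops to $n^{-O(k)}$, which corresponds to $O(k\log n)$ bits of precision per coordinate. We show that this collapse is avoidable and that the packing bound is close to the truth.

### 1.2. Contributions

Our results are the following.

- For $d\ge C_\varepsilon k$, we determine $\log(1/(\gamma\sqrt k))$, where $\gamma$ is the optimal margin, within a factor $O_\varepsilon(\min\{k,L\}^\varepsilon)$ (Theorem 4.3).
- We reduce the dimension sufficient for inverse-polynomial margin from $O(k\min\{k,\log n\})$ to $O_\varepsilon(k\min\{k,\log n\}^\varepsilon)$. The best bound independent of $n$ thus falls from $O(k^2)$ to $O_\varepsilon(k^{1+\varepsilon})$ (Corollary 5.1).
- We obtain quasi-polynomial margin in dimension $(2+\delta)k$ for every $\delta>0$. The constant $2$ is optimal (Theorem 4.4).
- We deduce that nonnegative least squares recovers all nonnegative $k$-sparse vectors from $(2+\delta)k$ measurements, with error amplification $\sqrt k$ times a quasi-polynomial in $n/k$ (Corollary 5.2).

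### 1.3. Related Work

The closest work is [3], whose bounds we state in Sec. 2.2. The embedding in dimension $2k+1$ is the moment curve, used for this purpose by Alon, Frankl and Rödl [1].

Positive margin is closely related to $k$-neighborliness of the convex hull of the document vectors. Donoho and Tanner connected neighborliness to nonnegative sparse recovery [9] and analyzed it for random polytopes [10]. Zarucha and Jung [17] showed that robust nonnegative recovery is possible from $O(k)$ measurements. Our concern is the size of the robustness constant.

Several of our tools are standard. Squares of functions serve as certificates of neighborliness in [3, 12]. Reducing the moment curve modulo a prime to keep its coordinates small is an idea of Erdős; see [14]. Section 3.1 uses the expander arguments of [5, 13], and Sec. 3.2 adapts model-based compressive sensing [4] to projections with large distortion. The periodic map in Sec. 4.2 is an undithered version of the multibit quantizer in [6, 7]. The proof of Theorem 4.4 uses sign counting for splines [15] and an error bound of Hoffman type [11]. The new ingredients are the constructions of Sec. 4 and the method of Sec. 3.3 for compressing them.

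### 1.4. Notation

We write $[n]=\{0,\dots,n-1\}$ and assume $1\le k\le n$. The letters $c,C$ denote positive constants that depend only on their subscripts and may change from line to line. For a vector $\mu$ and an index set $X$, $\mu_X$ is the restriction of $\mu$ to $X$, and $\mu(X)=\sum_{x\in X}\mu_x$. The $\ell_1$ distance from $z$ to a subspace $E$ is $\operatorname{dist}_1(z,E)$.

### 1.5. Outline

Section 2 states the problem and the known bounds. Section 3 develops three tools for reducing dimension. Section 4 contains the embeddings and the main theorems, and Sec. 5 their consequences. Section 6 describes what remains open. The longer proofs are in the appendices.

## 2. Definitions and Background

### 2.1. Retrieval Embeddings

**Definition 2.1.** Unit vectors $v_x\in\mathbb R^d$, $x\in[n]$, form a *$k$-retrieval embedding with margin $\gamma$* if, for every $S\subseteq[n]$ with $|S|\le k$, there is a unit vector $u_S$ such that
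$$\langle u_S,v_x\rangle\ge\gamma\quad(x\in S),\qquad \langle u_S,v_x\rangle\le-\gamma\quad(x\notin S).$$
The largest achievable margin is denoted $\gamma(n,k,d)$.

In [3, 16] only sets of size exactly $k$ are required. Our constructions and the impossibility results below hold under either convention.

### 2.2. Known Bounds

For $n>3k$, positive margin requires $d\ge 2k+1$ ([2]; see [3, Thm. 1.1]). Sharpening [16], it is shown in [3, Thm. 1.5] that for $n\ge3k$ a margin $\gamma>0$ requires
$$d\ \ge\ c\,\frac{k\log(n/k)}{\log\bigl(1+2/(\gamma\sqrt k)\bigr)}. \tag{1}$$
We measure the shortage of dimensions by
$$L=1+\frac{k\log(en/k)}{d}.$$
For $n\ge 3k$ and $L\ge2$, inequality (1) gives
$$\gamma(n,k,d)\le Ck^{-1/2}e^{-cL}. \tag{2}$$

Three constructions are analyzed in [3].

| Construction | Dimension | Guaranteed margin |
|---|---|---|
| Random projection | $Ck\log n$ | $ck^{-1/2}$ |
| Khatri–Rao square | $Ck^2$ | $n^{-O(1)}$ |
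| Moment curve | $2k+1$ | $(2n)^{-2k}(2k)^{-1/4}$ |

When $d$ is small compared with both $k^2$ and $k\log(n/k)$, only the last applies.

### 2.3. Separating Matrices

Let $\mathcal O_S$ be the orthant of vectors that are nonnegative on $S$ and nonpositive off $S$. Let $\mathcal C_k=\bigcup_{|S|\le k}\mathcal O_S$. This is the set of vectors with at most $k$ positive entries.

**Definition 2.2.** A matrix $V$ is *$(k,\gamma)$-separating* if its columns have Euclidean norm at most $1$ and $\|V\mu\|_2\ge\gamma\|\mu\|_1$ for all $\mu\in\mathcal C_k$.

As in [3, Lemma 1], a $(k,\gamma)$-separating $d\times n$ matrix with $\gamma>0$ shows that $\gamma(n,k,d)\ge\gamma$. Indeed, negate the columns outside $S$. The convex hull of the resulting vectors is at distance at least $\gamma$ from the origin, and we take $u_S$ in the direction of its nearest point. Rescaling the columns to unit length can only increase the margin.

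A vector in $\mathcal C_k$ may have arbitrarily many negative entries. Hence it is not enough for $V$ to be well conditioned on sparse vectors.

## 3. Probabilistic Dimension Reduction

### 3.1. Hashing the Index Set

For a map $g:[n]\to[q]$, let $g\mu\in\mathbb R^q$ have entries $\mu(g^{-1}(y))$. If $\mu\in\mathcal C_k$, then $g\mu\in\mathcal C_k$. Appendix A proves the following.

**Proposition 3.1.** *Consider integers $r\ge1$ and $T\ge5+4(2+\log_2(en/k))/r$. There are maps $g_1,\dots,g_r:[n]\to[k2^T]$ such that*
$$\frac1r\sum_{i=1}^r\|g_i\mu\|_1\ge\frac18\|\mu\|_1\qquad\text{for all }\mu\in\mathcal C_k .$$

With $r$ of order $d/k$, this reduces our problem to embedding $k2^{O(L)}$ documents in dimension $O(k)$.

### 3.2. Vectors Near a Union of Subspaces

Let $K$ be a positive integer and let $\rho,\alpha\ge1$. A nonempty family of subspaces of $\mathbb R^M$ is *$(K,\rho,\alpha)$-admissible* if

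- it has at most $e^{\alpha K}$ members,
- each member has dimension at most $K$ and is supported on at most $\rho K$ coordinates, and
- $M\le Ke^\rho$.

**Proposition 3.2.** *Consider a $(K,\rho,\alpha)$-admissible family $\mathcal E$ and $\beta\in(0,1]$ with $\beta K\ge4\rho$. There is a matrix $G$ with $\lceil(1+\beta)K\rceil$ rows and columns of Euclidean norm at most $1$ such that, for all $z\in\mathbb R^M$ and $E\in\mathcal E$,*
$$\|z\|_1\le A\bigl(\sqrt K\,\|Gz\|_2+\operatorname{dist}_1(z,E)\bigr),\qquad A=\rho\, e^{C\alpha/\beta}.$$

The proof is in Appendix B. The size of the family affects the distortion $A$ but not the number of rows. The price is that the bound is useful only when $z$ is within relative distance $1/A$ of a member of the family.

### 3.3. Ordered Tests

To produce such vectors, we apply a sequence of linear maps to $\mu$ and give them rapidly decreasing weights. We call a matrix a *test* if its columns have $\ell_1$ norm at most $1$.

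**Theorem 3.3.** *Consider tests $\Phi_1,\dots,\Phi_\nu$ on $\mathbb R^n$ and numbers $\Lambda_1,\dots,\Lambda_\nu\ge1$. Divide the tests into $t$ nonempty classes, and let $h(i)$ be the class of $\Phi_i$. Suppose that every $S$ with $|S|\le k$ is assigned subspaces $E_i(S)$ such that:*

*(a) $\operatorname{dist}_1(\Phi_i\mu,E_i(S))\le\sum_{i'<i}\Lambda_{i'}\|\Phi_{i'}\mu\|_1$ for all $i$ and all $\mu\in\mathcal O_S$;*

*(b) $\|\mu\|_1\le\Lambda_\nu\|\Phi_\nu\mu\|_1$ for all $\mu\in\mathcal O_S$;*

*(c) for each class $h$, the subspaces $\bigoplus_{h(i)=h}E_i(S)$ form a $(K,\rho,\alpha_h)$-admissible family as $S$ varies.*

*Let $\beta\in(0,1]$ satisfy $\beta K\ge4\rho$, and put $A_h=\rho e^{C\alpha_h/\beta}$. Then there is a $(k,\gamma)$-separating matrix with $t\lceil(1+\beta)K\rceil$ rows and*
$$\gamma=(tK)^{-1/2}\prod_{i=1}^\nu\bigl(4\Lambda_iA_{h(i)}\bigr)^{-2}.$$

The proof is in Appendix C. Condition (a) says that, once the earlier tests vanish, test $i$ has only $\dim E_i(S)$ degrees of freedom. These degrees of freedom determine the number of rows, even though each test may have many more outputs. The matrix does not depend on $S$.

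## 4. Embedding Design and Margin Analysis

### 4.1. A Modular Design for Small Sets

The moment curve is badly conditioned because it uses polynomials of high degree. We replace these by polynomials of low degree in $t$ variables.

Given $s$ and $Q$, choose a prime $P\in[Q,2Q]$ and put $D=\lceil(s+1)^{1/t}\rceil$. Map $x\in[Q]$ to
$$\pi(x)=\bigl(x\bmod P,\ x^{D}\bmod P,\ \dots,\ x^{D^{t-1}}\bmod P\bigr)\in\{0,\dots,P-1\}^t. \tag{3}$$
Modulo $P$, the monomials in $\pi(x)$ of degree less than $D$ in each variable reproduce a moment curve with $D^t$ coordinates. As integers, they are at most $P^{tD}$.

**Theorem 4.1.** *Consider integers $t,s\ge1$ and $Q\ge2$, and let $p=2(4t)^t$. There is an explicit test $\Psi$ with $ps$ rows and $Q$ columns such that*
$$\|\mu\|_1\le\exp\bigl(C_t\,s^{2/t}\log Q\bigr)\,\|\Psi\mu\|_1\qquad\text{for all }\mu\in\mathcal C_s .$$

The proof is in Appendix D. This already gives margin $n^{-O(k^\varepsilon)}$ in dimension $O_\varepsilon(k)$. The next design removes the dependence of the exponent on $k$.

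### 4.2. A Multiscale Design for Large Sets

Let $J\ge2$ be a power of two, let $T=J^t$, and take the index set to be $[k2^T]$. For $0\le j\le T$, a *cell of depth $j$* is an interval of the form $[i2^{T-j},(i+1)2^{T-j})$. The cells form a binary forest with $k$ roots.

For $1\le h\le t$, a *window of class $h$* is an interval $(a,b]\subseteq(0,T]$ with $b-a=J^h$ and $J^h\mid a$. Its *checkpoints* are the multiples $j$ of $J^{h-1}$ with $a\le j<b$. Thus a pair $(h,j)$ determines its window. The window reads an index through the periodic map
$$\omega_{a,b}(x)=\lfloor x/2^{T-b}\rfloor\bmod 2^{b-a}.$$
Inside one cell of depth $a$, this map distinguishes exactly the cells of depth $b$. Its range has only $2^{J^h}$ elements, so short windows can use well-conditioned matrices.

For $s\in\{1,2,4,\dots,T\}$, let $\psi_{h,s}(\cdot)$ be the columns of the matrix of Theorem 4.1 with parameters $t$, $s$ and $Q=2^{J^h}$. For each checkpoint $j$ of class $h$, the test $(h,j,s)$ outputs
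$$y_{h,s}(c)=\sum_{x\in c}\mu_x\,\psi_{h,s}\bigl(\omega_{a,b}(x)\bigr)\qquad\text{for every cell $c$ of depth $j$.} \tag{4}$$
We order the tests by increasing $j$, then by decreasing $h$, then by increasing $s$.

Two facts keep the number of degrees of freedom linear in $k$. A cell containing few points of $S$ is settled by one test and costs nothing afterwards. Also, the outputs (4) are additive, so a group of points that passes from a cell to one of its subcells creates no new degree of freedom. Appendix E carries out the count and proves the following.

**Theorem 4.2.** *Consider $T=J^t$ as above and $k\ge T$. There is a $(k,\gamma)$-separating matrix with $48ptk$ rows, $k2^T$ columns and*
$$\gamma\ge k^{-1/2}\exp\bigl(-C_tT^{1+4/t}\bigr).$$

### 4.3. The Dimension–Margin Trade-off

Combining the two designs with hashing gives our main result.

**Theorem 4.3.** *For every $\varepsilon\in(0,1]$ there is a constant $C_\varepsilon$ such that, for all $n\ge k$ and $d\ge C_\varepsilon k$,*
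$$\gamma(n,k,d)\ \ge\ k^{-1/2}\exp\bigl(-C_\varepsilon\,L\min\{k,L\}^{\varepsilon}\bigr).$$
*The bound is attained by a separating matrix.*

*Proof.* Let $t=\lceil4/\varepsilon\rceil$, $d_0=48ptk$ and $r=\lfloor d/d_0\rfloor\ge1$. Let $T$ be the smallest number of the form $J^t$, with $J\ge 2$ a power of two, that satisfies the hypothesis of Proposition 3.1. Then $T\le C_tL$.

If $k\ge T$, let $V_0$ be the matrix of Theorem 4.2. If $k<T$, let $V_0$ be the matrix of Theorem 4.1 with $s=k$ and $Q=k2^T$. In the latter case $\log Q\le2T$ and $\|V_0\mu\|_2\ge\|V_0\mu\|_1/\sqrt{pk}$. In both cases $V_0$ has at most $d_0$ rows and is $(k,\gamma_0)$-separating with
$$\gamma_0=k^{-1/2}\exp\bigl(-C_tT\min\{k,T\}^\varepsilon\bigr).$$

Define $V\mu=r^{-1/2}(V_0g_1\mu,\dots,V_0g_r\mu)$. This matrix has at most $d$ rows, and its columns have norm at most $1$. For $\mu\in\mathcal C_k$,
$$\|V\mu\|_2\ge\frac1r\sum_i\|V_0g_i\mu\|_2\ge\frac{\gamma_0}{8}\|\mu\|_1 .\qquad\square$$

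Together with (2), for $n\ge3k$, $d\ge C_\varepsilon k$ and $L\ge 2$ we obtain
$$cL-C\ \le\ \log\frac1{\sqrt k\,\gamma(n,k,d)}\ \le\ C_\varepsilon L\min\{k,L\}^\varepsilon .$$

### 4.4. Dimensions Close to $2k$

The constant $C_\varepsilon$ above is large. Using truncated powers as tests, and adding them one at a time, we can bring the dimension arbitrarily close to the threshold for positive margin. Appendix F proves the following.

**Theorem 4.4.** *For every $\delta\in(0,1]$, all $n\ge k$ and all $d\ge(2+\delta)k$,*
$$\gamma(n,k,d)\ \ge\ k^{-1/2}\exp\bigl(-C_\delta\log^5(en/k)\bigr).$$
*The bound is attained by a separating matrix.*

In particular, for any fixed ratio $n/k>3$ there is a sharp transition. No positive margin exists at $d=2k$, and the optimal order $k^{-1/2}$ is reached at $d=(2+\delta)k$.

## 5. Examples and Applications

### 5.1. The Dimension Required for a Given Margin

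Let $d^*(n,k,\lambda)$ be the least dimension in which margin $k^{-1/2}e^{-\lambda}$ is achievable.

**Corollary 5.1.** *Consider $\varepsilon\in(0,1/2]$, $n>3k$ and $\lambda\ge\lambda_0(\varepsilon)$. Then*
$$ck\Bigl(1+\frac{\log(n/k)}{\lambda}\Bigr)\le d^*(n,k,\lambda)\le C_\varepsilon k\Bigl(1+\min\{k,\lambda\}^\varepsilon\,\frac{\log(n/k)}{\lambda}\Bigr).$$

*Proof.* The lower bound follows from (1) and $d^*>2k$. For the upper bound, take the constant $C_\varepsilon\ge1$ of Theorem 4.3 and put $L_0=\lambda/(C_\varepsilon\min\{k,\lambda\}^\varepsilon)$. If $\lambda\ge4C_\varepsilon^2$, then $2\le L_0\le\lambda$. Every $d\ge\max\{C_\varepsilon k,\,2k\log(en/k)/L_0\}$ has $L\le L_0$, so Theorem 4.3 gives the required margin. $\square$

For any fixed $\eta>0$, the choice $\lambda=\max\{\lambda_0,\eta\log n\}$ gives margin $\Omega(k^{-1/2}n^{-\eta})$ in dimension $O(k\min\{k,\log n\}^\varepsilon)$. If $n$ is polynomial in $k$, the choice $\lambda=(\log k)^{1-\varepsilon}$ gives margin $k^{-1/2-o(1)}$ in dimension $O(k\log^{2\varepsilon}k)$.

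### 5.2. Nonnegative Sparse Recovery

**Corollary 5.2.** *Consider a $(k,\gamma)$-separating matrix $V$, such as those of Theorems 4.3 and 4.4. Let $z\ge0$ and $y=Vz+\zeta$, and let $\hat z$ minimize $\|V\hat z-y\|_2$ over $\hat z\ge0$. For every $S$ with $|S|\le k$,*
$$\|z-\hat z\|_1\le\frac2\gamma\bigl(\|\zeta\|_2+\|z-z_S\|_1\bigr).$$

*Proof.* The vector $z_S-\hat z$ lies in $\mathcal C_k$, and $\|V(z_S-\hat z)\|_2\le2\|\zeta\|_2+\|z-z_S\|_1$. Now use Definition 2.2, the triangle inequality and $\gamma\le1$. $\square$

## 6. Discussion and Conclusions

The margin of optimal retrieval embeddings decays gradually as the dimension falls below $k\log(n/k)$, at nearly the rate predicted by packing.

Our bounds do not match exactly, since the factor $\min\{k,L\}^\varepsilon$ remains. In particular, we have not decided whether inverse-polynomial margin is possible in dimension $Ck$ for an absolute constant $C$. We obtain either margin $\exp(-O(\log^{1+\varepsilon}n))$ in dimension $O_\varepsilon(k)$, or inverse-polynomial margin in slightly larger dimension.

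We have not optimized the exponent $5$ in Theorem 4.4, and that theorem does not cover $d=2k+o(k)$. The constants are also large. The results therefore describe what is geometrically possible, and we make no claim about embeddings obtained by training.

## Appendix A. Proof of Proposition 3.1

Let $q=k2^T$. We first find maps satisfying
$$\sum_{i=1}^r|g_i(X)|\ge\tfrac34r|X|\qquad\text{whenever }|X|\le2k. \tag{5}$$
If $r<4$, then $q\ge n$ and we take injective maps.

Otherwise, choose all values independently and uniformly. For $|X|=j$, each of the $rj$ values on $X$ repeats an earlier value of the same map with conditional probability at most $j/q$. Hence (5) fails with probability at most
$$\sum_{j=1}^{2k}\Bigl[\frac{en}{j}\,2^r\Bigl(\frac jq\Bigr)^{r/4}\Bigr]^j .$$
The bracket is nondecreasing in $j$. At $j=2k$ it is at most $(en/k)2^{r-(T-1)r/4}\le1/4$. The sum is therefore less than $1$.

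Next, let $z$ be $2k$-sparse, and order its support by decreasing $|z_x|$. Call a pair $(x,i)$ repeated if $g_i(x)=g_i(x')$ for an earlier $x'$. By (5), the first $j$ indices belong to at most $rj/4$ repeated pairs. Summation by parts shows that the sum of $|z_x|$ over all repeated pairs is at most $r\|z\|_1/4$. Thus
$$\frac1r\sum_i\|g_iz\|_1\ge\frac12\|z\|_1. \tag{6}$$

Finally, let $\mu\in\mathcal C_k$, and choose $S$ with $|S|=k$ and $\mu\le0$ off $S$. Let $X$ consist of those $x\notin S$ for which $g_i(x)\in g_i(S)$ for more than $r/2$ values of $i$. Then $|X|<k$, since otherwise $S$ together with $k$ elements of $X$ would violate (5).

Put $Y=S\cup X$ and $\Sigma=\frac1r\sum_i\|g_i\mu\|_1$. No cancellation occurs in $g_i\mu$ outside $g_i(S)$, so $\Sigma\ge\frac12\|\mu_{Y^c}\|_1$. By (6), $\Sigma\ge\frac12\|\mu_Y\|_1-\|\mu_{Y^c}\|_1$. Adding three times the first inequality to the second gives $4\Sigma\ge\frac12\|\mu\|_1$. $\square$

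## Appendix B. Proof of Proposition 3.2

We may assume $M\ge K$ by adding coordinates. Let $m=\lceil(1+\beta)K\rceil\le2K$ and $r=\lceil\beta K/(4\rho)\rceil\le\beta K/(2\rho)$. Then
$$\log\binom Mr\le r\log\frac{eM}r\le\frac{\beta K}{2\rho}\Bigl(\log\frac4\beta+2\rho\Bigr)\le2K .$$
Let $\mathcal E'$ consist of the spaces $E+\mathbb R^I$ with $E\in\mathcal E$ and $|I|=r$. It has at most $e^{(\alpha+2)K}$ members, each of dimension at most $K'=K+r\le m-\beta K/2$.

Let $\Gamma$ be an $m\times M$ matrix with independent $\mathcal N(0,1/m)$ entries. On a fixed subspace of dimension at most $m$, its norm exceeds $2+u$ with probability at most $e^{-mu^2/2}$ [8, Thm. II.13]. Thus, except with probability $e^{-2}$, its norm is at most $U=2+\sqrt{2(\alpha+4)}$ on every member of $\mathcal E'$.

For a fixed unit vector $z$ and $0<\eta<1$, the Chernoff bound gives $\Pr(\|\Gamma z\|_2\le\eta)\le(\sqrt e\,\eta)^m$. In the unit sphere of each member of $\mathcal E'$, take an $\eta/(2U)$-net of size at most $(5U/\eta)^{K'}$. The probability that $\|\Gamma z\|_2\le\eta$ at some net point is at most
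$$e^{(\alpha+2)K}(5U/\eta)^{K'}(\sqrt e\,\eta)^m\le\bigl[e^{\alpha+3}(5U)^2\eta^{\beta/2}\bigr]^K.$$
This is at most $1/2$ for $\eta=e^{-C\alpha/\beta}$.

Fix $\Gamma$ avoiding both bad events, and let $G=\Gamma/U$ and $\sigma=\eta/(2U)$. Then $\sigma\|z\|_2\le\|Gz\|_2\le\|z\|_2$ on every member of $\mathcal E'$. This includes all $r$-sparse vectors, so the columns of $G$ have norm at most $1$.

Write $z=z_0+\zeta$ with $z_0\in E$ and $\|\zeta\|_1=\Delta=\operatorname{dist}_1(z,E)$. Split $\zeta=\zeta_0+\zeta_1+\cdots$ into blocks of $r$ entries of decreasing magnitude, so that $\sum_{i\ge1}\|\zeta_i\|_2\le\Delta/\sqrt r$. The vector $z_0+\zeta_0$ lies in a member of $\mathcal E'$ and has at most $2\rho K$ nonzero entries. Hence
$$\|z\|_1\le\sqrt{2\rho K}\,\|z_0+\zeta_0\|_2+\Delta\le\frac{\sqrt{2\rho K}}{\sigma}\Bigl(\|Gz\|_2+\frac\Delta{\sqrt r}\Bigr)+\Delta .$$
Since $K/r\le4\rho/\beta$, the proposition follows. $\square$

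## Appendix C. Proof of Theorem 3.3

Set $w_1=1$ and $w_{i+1}=w_i/(4\Lambda_iA_{h(i+1)})$. Let $z_h$ be the concatenation of the vectors $w_i\Phi_i\mu$ of class $h$, and let $G_h$ be the matrix of Proposition 3.2 for that class. Define
$$V\mu=\tfrac12(G_1z_1,\dots,G_tz_t).$$
Its columns have norm at most $\frac12\sum_iw_i\le1$.

Let $\mu\in\mathcal O_S$ and $N_i=\|\Phi_i\mu\|_1$. Proposition 3.2 and condition (a) give
$$\sum_iw_iN_i\le\sqrt K\sum_hA_h\|G_hz_h\|_2+\sum_{i'}\Lambda_{i'}N_{i'}\sum_{i>i'}A_{h(i)}w_i .$$
The sequence $A_{h(i)}w_i$ decreases by a factor of at least $4$ at each step. Hence
$$\sum_{i>i'}A_{h(i)}w_i\le\frac{w_{i'}}{2\Lambda_{i'}},$$
and the last term above is at most half of the left side.

Let $\Pi=\prod_i4\Lambda_iA_{h(i)}$. Since every $A_h\le\Pi$,
$$w_\nu N_\nu\le2\sqrt K\sum_hA_h\|G_hz_h\|_2\le4\Pi\sqrt{tK}\,\|V\mu\|_2 .$$
As $\Lambda_\nu/w_\nu\le\Pi/4$, condition (b) yields $\|\mu\|_1\le\Pi^2\sqrt{tK}\,\|V\mu\|_2$. $\square$

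## Appendix D. Proof of Theorem 4.1

We use $P$, $D$ and $\pi$ from (3), and put $B=P^{tD}$. Note that $s+1\le D^t\le B$. For a polynomial $f$ in $t$ variables, $|f|$ denotes the $\ell_1$ norm of its coefficients.

**Step 1: volumes.** Let $\phi_x\in\mathbb Z^{D^t}$ list the monomials in $\pi(x)$ of degree less than $D$ in each variable. Then $\|\phi_x\|_2\le B$ and
$$\phi_x\equiv(1,x,\dots,x^{D^t-1})\pmod P .$$
Any $s+1$ or fewer of these vectors are linearly independent modulo $P$, hence over $\mathbb R$. Their Gram determinant is a positive integer, so the parallelepiped they span has volume at least $1$.

**Step 2: vanishing on most of a set.** Let $|S|\le s$ and $y\notin S$. We claim that there is a polynomial $f$, of degree less than $D$ in each variable, such that $f(\pi(y))=1$, $|f|\le B^{D+2}$, and $f\circ\pi$ vanishes on all but at most $|S|/D$ points of $S$.

Start with $S'=S$. While some $x\in S'$ has $\phi_x$ at distance less than $B^{-D}$ from the span of the other vectors indexed by $S'\cup\{y\}$, delete $x$ from $S'$. Each deletion multiplies the volume spanned by these vectors by more than $B^D$. After $l\ge1$ deletions the volume exceeds $B^{Dl}$ and is at most $B^{|S|}$. Thus $l\le|S|/D$.

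When the process stops, write $\phi_y=\sum_{x\in S'}a_x\phi_x+\zeta$, with $\zeta$ orthogonal to all $\phi_x$, $x\in S'$. The stopping condition gives $|a_x|B^{-D}\le\|\zeta\|_2$. Reading the constant coordinate gives $1\le(sB^D+1)\|\zeta\|_2$.

Let $f$ have coefficient vector $\zeta/\|\zeta\|_2^2$. It equals $1$ at $\pi(y)$ and vanishes on $\pi(S')$. Moreover $|f|\le D^{t/2}(s+1)B^D\le B^{D+2}$. This proves the claim.

**Step 3: a sign certificate.** Apply the claim $t$ times, each time to the points of $S$ not yet covered. At most $s/D^t<1$ points remain. The product $f_y$ of the $t$ polynomials vanishes on $\pi(S)$ and equals $1$ at $\pi(y)$. Therefore
$$F=1-2\sum_{y\in[Q]\setminus S}f_y^2$$
equals $1$ on $\pi(S)$ and is at most $-1$ on $\pi([Q]\setminus S)$. It has degree at most $2t(D-1)$ in each variable, and $|F|\le3QB^{2t(D+2)}$.

**Step 4: the matrix.** Let column $x$ of $\Psi$ list the monomials in $\pi(x)$ of degree at most $2t(D-1)$ in each variable, divided by $B^{2t}$. These columns have $\ell_1$ norm at most $1$. There are at most $(2tD)^t\le ps$ rows, and we pad with zero rows. For $\mu\in\mathcal O_S$,
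$$\|\mu\|_1\le\sum_x\mu_xF(\pi(x))\le3QB^{2t(D+3)}\|\Psi\mu\|_1 .$$
Since $D\le4s^{1/t}$ and $P\le2Q$, the logarithm of the constant is at most $C_ts^{2/t}\log Q$. $\square$

## Appendix E. Proof of Theorem 4.2

We verify the hypotheses of Theorem 3.3 for the tests (4), with
$$K=24pk,\qquad\rho=T,\qquad\alpha_h=J^h,\qquad\beta=1 .$$

Fix $S$ with $|S|\le k$ and $\mu\in\mathcal O_S$. For a cell $c$ of depth at most $b$, let $\ell_b(c)$ be the number of depth-$b$ cells in $c$ that meet $S$. Let $\|\mu\|_{c,b}$ be the sum of $|\mu(c')|$ over all depth-$b$ cells $c'\subseteq c$. Both quantities are nondecreasing in $b$ and under enlargement of $c$. Call $c$ *$b$-heavy* if $\ell_b(c)>T$.

Consider a test $(h,j,s)$ with window $(a,b]$, and a cell $c$ of depth $j$. The map $\omega_{a,b}$ distinguishes the depth-$b$ cells $c'\subseteq c$, and at most $\ell_b(c)$ of the sums $\mu(c')$ are positive. Since $s^{2/t}\le J^2$, Theorem 4.1 gives
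$$\|y_{h,s}(c)\|_1\le\|\mu\|_{c,b},\qquad\text{and}\qquad\|\mu\|_{c,b}\le\Theta_h\|y_{h,s}(c)\|_1\ \text{ if }\ell_b(c)\le s, \tag{7}$$
where $\Theta_h=\exp(C_tJ^{h+2})$. We set $\Lambda=3\Theta_h$ for the tests of class $h$.

The last test is $(1,T-1,T)$, and every cell of depth $T-1$ has $\ell_T\le2\le T$. Thus (7) gives condition (b).

**Step 1: the subspaces.** If $j>a$, the *predecessor* of a depth-$j$ cell is its ancestor at the previous checkpoint $j-J^{h-1}$. If $h<t$, let $(a',b']$ be the window of class $h+1$ that contains $(a,b]$.

A cell $c$ of depth $j$ is a *candidate* of the window $(a,b]$ if all of the following hold:

1. if $j\ge1$, the parent of $c$ meets $S$;
2. if $j>a$, the predecessor of $c$ is $b$-heavy;
3. if $j=a$ and $h<t$, then $c$ is $b'$-heavy.

A candidate is *active* for $(h,j,s)$ if $s=1$ or $\ell_b(c)>s/2$. All other cells of depth $j$ are inactive.

Let $E_{h,j,s}(S)$ consist of the arrays $(y(c))_c$ that vanish on inactive cells and, when $j>a$, sum to zero over the cells with any given predecessor.

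**Step 2: condition (a).** Let $R$ be the sum, over all earlier tests $(h',j',s')$, of $\Theta_{h'}$ times the $\ell_1$ norm of the output. There are four ways for a cell $c$ to be inactive. In each, (7) bounds the total of $\|\mu\|_{c,b}$ over such cells by one term of $R$.

- *Condition 1 fails.* The parent $u$ misses $S$, so $\mu\le0$ on $u$ and $\|\mu\|_{u,b}=|\mu(u)|$ for every $b$. Use the test $(1,j-1,1)$ on $u$.
- *Condition 2 fails.* Use the test $(h,j-J^{h-1},T)$ on the predecessor.
- *Condition 3 fails.* Use $\|\mu\|_{c,b}\le\|\mu\|_{c,b'}$ and the test $(h+1,j,T)$.
- *We have $s>1$ and $\ell_b(c)\le s/2$.* Use the test $(h,j,s/2)$.

These tests are distinct and precede $(h,j,s)$. Hence $\sum_{c\text{ inactive}}\|y_{h,s}(c)\|_1\le R$.

Set the inactive outputs to zero. If $j>a$, the original outputs with predecessor $u$ sum to $y_{h,s}(u)$. For each $u$ that is the predecessor of an active cell, adjust one such cell to make the sum zero. The adjustments cost at most $R+\sum_u\|y_{h,s}(u)\|_1\le2R$. The distance to $E_{h,j,s}(S)$ is therefore at most $3R$, which is condition (a).

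**Step 3: the dimension within one window.** Fix a window $W=(a,b]$ of class $h$, and call its candidates of depth $a$ *entry cells*. For $h=t$ these are the $k$ roots. For $h<t$ they are the $b'$-heavy cells of depth $a$. By monotonicity, every candidate lies in an entry cell.

Let $Z_W$ be the set of depth-$b$ cells that meet $S$ and lie in an entry cell, and let $k_W=|Z_W|$. Classify the candidates of depth $j>a$ as *heavy* (if $b$-heavy), *empty* (if disjoint from $S$), or *light* (otherwise).

- Light candidates are pairwise disjoint, because each has a $b$-heavy predecessor. Their values $\ell_b$ sum to at most $k_W$.
- There are at most $k_W/T$ heavy candidates per checkpoint, hence at most $Jk_W/T\le k_W$ in total.
- The sibling of an empty candidate is a light or heavy candidate. So there are at most $2k_W$ empty candidates.

The $b$-heavy cells at the checkpoints of $W$ form a forest under the predecessor relation. Its leaves are disjoint, so there are at most $k_W/T$ of them. If $n_u$ is the number of heavy candidates with predecessor $u$, then
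$$\sum_u(n_u-1)_+\le k_W/T .$$

For $j=a$, the dimension of $E_{h,j,s}$ is $ps$ times the number of active cells. For $j>a$, the zero-sum constraints remove one active cell for each predecessor that has any. The dimension is then at most $ps$ times the following count: the active light cells, plus the active empty cells, plus $\sum_u(n_u-1)_+$ over the previous checkpoint.

A cell with $\ell_b=\ell\ge1$ is active only for $s<2\ell$, and these values of $s$ sum to less than $4\ell$. A cell disjoint from $S$ is active only for $s=1$. All values of $s$ sum to less than $2T$. Adding the contributions of entry, light, empty and heavy cells gives
$$\sum_{j,s}\dim E_{h,j,s}\le p\,(4k_W+4k_W+2k_W+2k_W)=12pk_W . \tag{8}$$
When $h=t$, we add at most $pk$ to this bound for roots disjoint from $S$. The window has at most $5k_W$ candidates if $h<t$, and at most $5k$ if $h=t$.

**Step 4: summing over windows.** There are at most $k/T$ cells that are $T$-heavy at each of the depths $0,\dots,T-1$, and none at depth $T$. So there are at most $k$ in all.

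Let $h<t$, and let $Z$ be the union of the sets $Z_W$ over windows of class $h$. If one member of $Z$ strictly contains another, it also contains the entry cell of the latter and is therefore $T$-heavy. Hence the members of $Z$ that are not $T$-heavy are pairwise disjoint, and each meets $S$. It follows that
$$\sum_Wk_W=|Z|\le2k .$$
For $h=t$ there is a single window, and $Z=Z_W$ has at most $k$ members.

By (8), the direct sum for class $h$ has dimension at most $24pk=K$. It involves at most $10k$ candidates with fewer than $2pT$ coordinates each, so it is supported on at most $\rho K$ coordinates. The total number of outputs of class $h$ is at most $2pTk2^T\le Ke^\rho$.

**Step 5: counting subspaces.** The set $Z$ determines the entry cells of each window and the values $\ell_b$ inside them. It therefore determines all subspaces of class $h$.

Let $H$ consist of the roots and the $T$-heavy cells. It is closed under taking ancestors and has at most $2k$ members. Two bits per member, in breadth-first order, record which children belong to $H$. So there are at most $2^{4k}$ possibilities for $H$.

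Every member of $Z$ lies exactly $J^h$ levels below a member of $H$. Given $H$, the set $Z$ is thus a subset of size at most $2k$ of a set of size at most $2k\,2^{J^h}$. The number of subspaces is at most
$$2^{4k}\bigl(e\,2^{J^h}\bigr)^{2k}\le e^{J^hK}.$$
This completes condition (c).

**Step 6: the margin.** Since $k\ge T$, we have $K\ge4\rho$. Theorem 3.3 gives a matrix with $2tK=48ptk$ rows.

Class $h$ has $(T/J^{h-1})(1+\log_2T)$ tests, each with $\log(4\Lambda A_h)\le C_tJ^{h+2}$. Summing over the classes,
$$\log\frac1{\gamma\sqrt k}\le C_tTJ^3\log T\le C_tTJ^4=C_tT^{1+4/t}.\qquad\square$$

## Appendix F. Proof of Theorem 4.4

Put $\beta=\delta/10$. Let $T\ge5$ be the least integer such that $2^T\ge mn/(\beta k)$, where $m=\lceil2T/\beta\rceil$. Then $T\le C_\delta\log(en/k)$.

Suppose first that $\beta k<m$. Since $d\ge2k+1$, we may use the columns $n^{-2k}(1,x,\dots,x^{2k})$. The polynomial $1-2\prod_{x'\in S}(x-x')^2$ shows, as in Appendix D, that this matrix is $(k,n^{-4k}/3)$-separating. This suffices because $k\log n\le C_\delta T^2$.

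From now on $\beta k\ge m$. We enlarge the index set to $[R2^T]$, where $R=\lceil n/2^T\rceil$, and discard the extra columns at the end. Note that $mR\le2\beta k$. Cells are defined as in Sec. 4.2, now with $R$ roots.

**Step 1: the tests.** For a cell $u$ with midpoint $\xi$ and $x\in u$, put $z_x=2(x-\xi)$. Here $\xi$ is the average of the integers in $u$, so $z_x$ is an integer with $|z_x|<2^T$.

For $0\le j\le T$, the test $(j,0)$ outputs the moments $\sum_{x\in u}\mu_xz_x^l$, $0\le l<m$, of every cell $u$ of depth $j$. For $j<T$ and $1\le i\le m$, the test $(j,i)$ outputs
$$y_i(u)=\sum_{x\in u,\ x>\xi}\mu_xz_x^{m-i}$$
for every such cell. All outputs are divided by $m2^{mT}$, and the tests are ordered lexicographically. The last test contains a multiple of $\mu$, so condition (b) holds for any $\Lambda\ge m2^{mT}$.

Fix $S$. Let $\ell(u)=|S\cap u|$ and $\varphi(u)=(2\ell(u)+1-m)_+$. For a cell with children $c_1,c_2$, define
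$$\kappa(u)=\min\{m,\ \varphi(u),\ 2\ell(c_1)+1,\ 2\ell(c_2)+1\},$$
and let $\kappa=0$ on cells of depth $T$.

**Step 2: counting sign changes.** We claim the following for $\mu\in\mathcal O_S$ and a cell $u$ of depth less than $T$. If the $m$ moments of $\mu$ on $u$ vanish and $y_i(u)=0$ for $1\le i\le\kappa=\kappa(u)$, then $y_i(u)=0$ for all $i$.

We may assume $\kappa<m$. For $0\le l<m$ and real $\theta$, let
$$F_l(\theta)=\sum_{x\in u,\ x>\theta}\mu_x(x-\theta)^l .$$
These functions have compact support because the moments vanish. For $l\ge1$, $F_l$ is continuous and $F_l'=-lF_{l-1}$ off the integers. The function $F_0$ is a step function with jumps $-\mu_x$. The hypothesis says that $F_{m-1},\dots,F_{m-\kappa}$ vanish at $\xi$.

Since $\xi$ is not an integer, $F_{m-1}$ is a polynomial near $\xi$. If it vanishes identically on one side of $\xi$, then every $F_l(\xi)=0$ and the claim holds.

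Otherwise, apply Rolle's theorem $\kappa$ times on each side of $\xi$. This shows that $F_{m-1-\kappa}$ has at least $\kappa$ sign changes on each side. It takes $m-\kappa$ further differentiations to reach $\mu_u$, the last one being the passage to the jumps of $F_0$. By compact support, each adds at least one sign change on the whole line and loses none on either half-line. So $\mu$ has at least $m+\kappa$ sign changes on $u$, and at least $\kappa$ on each child.

A sequence with at most $\ell$ positive entries has at most $2\ell$ sign changes. Thus $m+\kappa\le2\ell(u)$ and $\kappa\le2\min\{\ell(c_1),\ell(c_2)\}$. This makes $\kappa$ smaller than all four terms in its definition, a contradiction.

**Step 3: condition (a).** Let $B$ be the integer matrix that computes, before normalization, the $m$ moments on $u$ and $y_1(u),\dots,y_\kappa(u)$. It has at most $2m$ rows, with entries bounded by $H=2^{mT}$.

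Consider the polyhedron of vectors $\mu'\in\mathcal O_S$ that are supported on $u$ and satisfy $B\mu'=B\mu_u$. By Step 2, each functional $y_i$ vanishes on its recession cone. So $|y_i|$ is maximized over the polyhedron at a vertex. A vertex is supported on linearly independent columns of $B$, and Cramer's rule bounds its entries by $(2mH)^{2m}\|B\mu_u\|_1$. Hence
$$|y_i(u)|\le(2mH)^{2m+1}\|B\mu_u\|_1. \tag{9}$$

For $i\ge1$, let $E_{j,i}(S)$ be the coordinate subspace of the depth-$j$ cells with $\kappa(u)\ge i$. Let $E_{0,0}$ be the whole output space, and let $E_{j,0}=\{0\}$ for $j\ge1$.

For $i\ge1$, condition (a) follows by summing (9) over the cells with $\kappa(u)<i$. For $i=0$ and $j\ge1$, the binomial theorem expresses the moments of a cell through the moments and the values $y_1,\dots,y_m$ of its parent, with coefficients at most $e^{CmT}$. Thus (a) and (b) hold with $\Lambda=\exp(Cm^2T)$ for every test.

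**Step 4: condition (c).** If $u$ has children and $\varphi(u)>0$, then
$$\kappa(u)\le\varphi(u)-\varphi(c_1)-\varphi(c_2)+1 .$$
Indeed, the difference $\varphi(u)-\varphi(c_1)-\varphi(c_2)$ equals $\varphi(u)$ if neither child has $\varphi>0$. It equals $2\ell(c_2)$ if only $c_1$ does, and symmetrically for $c_2$. It equals $m-1$ if both do.

The cells with $\varphi>0$ are closed under taking ancestors. At most $2kT/m\le\beta k$ of them have depth less than $T$. Summing the inequality, and using $\varphi\le2\ell$ at the roots, gives $\sum_u\kappa(u)\le(2+\beta)k$. The total dimension is therefore
$$mR+\sum_u\kappa(u)\le K:=\lfloor(2+3\beta)k\rfloor .$$

The subspace is determined by the values of $\kappa$ on the roots and on the children of cells with $\kappa>0$, listed in breadth-first order. This list has at most $3K$ entries, with sum at most $K$. It can be written in unary with $4K$ bits, so there are at most $e^{3K}$ subspaces. They are coordinate subspaces, and the number of outputs is at most $3mR2^T\le Ke^T$. The family is thus $(K,T,3)$-admissible.

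**Step 5: the margin.** We have $\beta K\ge2m\ge4T$, so Theorem 3.3 applies with one class. The number of rows is
$$\lceil(1+\beta)K\rceil\le(2+7\beta)k\le d .$$
There are $(m+1)T+1\le C_\delta T^2$ tests, each with $\log(4\Lambda A_1)\le C_\delta T^3$. Hence $\gamma\ge k^{-1/2}\exp(-C_\delta T^5)$. $\square$

## References

[1] N. Alon, P. Frankl, and V. Rödl, *Geometrical realization of set systems and probabilistic communication complexity*, FOCS, 1985.

[2] N. Alon, S. Moran, and A. Yehudayoff, *Sign rank versus VC dimension*, COLT, 2016.

[3] K. Bangachev, G. Bresler, J. Kogan, and Y. Polyanskiy, *Is dimensionality a barrier for retrieval models?*, arXiv:2605.23556, 2026.

[4] R. Baraniuk, V. Cevher, M. Duarte, and C. Hegde, *Model-based compressive sensing*, IEEE Trans. Inform. Theory, 56 (2010).

[5] R. Berinde, A. Gilbert, P. Indyk, H. Karloff, and M. Strauss, *Combining geometry and combinatorics: a unified approach to sparse signal recovery*, Allerton Conference, 2008.

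[6] P. Boufounos, *Universal rate-efficient scalar quantization*, IEEE Trans. Inform. Theory, 58 (2012).

[7] P. Boufounos, S. Rane, and H. Mansour, *Representation and coding of signal geometry*, arXiv:1512.07636, 2015.

[8] K. Davidson and S. Szarek, *Local operator theory, random matrices and Banach spaces*, in Handbook of the Geometry of Banach Spaces, Vol. I, 2001.

[9] D. Donoho and J. Tanner, *Sparse nonnegative solution of underdetermined linear equations by linear programming*, Proc. Natl. Acad. Sci. USA, 102 (2005).

[10] D. Donoho and J. Tanner, *Counting faces of randomly projected polytopes when the projection radically lowers dimension*, J. Amer. Math. Soc., 22 (2009).

[11] A. Hoffman, *On approximate solutions of systems of linear inequalities*, J. Res. Nat. Bur. Standards, 49 (1952).

[12] G. Kalai and A. Wigderson, *Neighborly embedded manifolds*, Discrete Comput. Geom., 40 (2008).

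[13] M. A. Khajehnejad, A. Dimakis, W. Xu, and B. Hassibi, *Sparse recovery of positive signals with minimal expansion*, arXiv:0902.4045, 2009.

[14] K. F. Roth, *On a problem of Heilbronn*, J. London Math. Soc., 26 (1951).

[15] L. Schumaker, *Spline Functions: Basic Theory*, Wiley, 1981.

[16] O. Weller, M. Boratko, I. Naim, and J. Lee, *On the theoretical limitations of embedding-based retrieval*, arXiv:2508.21038, 2025.

[17] H. B. Zarucha and P. Jung, *Non-negative sparse recovery at minimal sampling rate*, arXiv:2409.00503, 2024.
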